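\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin={2.25cm,2.25cm},vmargin={2.25cm,2.25cm}]{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sz}{sz}

\title{Milutin's theorem fails at the first uncountable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

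\begin{abstract}
  By Milutin's theorem, every separable Banach space of the form $C(K)$ is isomorphic to $C(L)$ for some totally disconnected compact space $L$.
  We prove in ZFC that this conclusion fails for a one-dimensional compact space $K$ of weight $\aleph_1$, and also for the dual ball of the Johnson--Lindenstrauss space.
  The obstruction is a number, defined through the lower semicontinuous metrics on $K$, which depends only on the isomorphism type of $C(K)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Milutin's theorem \cite{Mil66} says that, for an uncountable compact metrisable space $K$, the Banach space $C(K)$ is isomorphic to the space of continuous functions on the Cantor set. Countable compact spaces are totally disconnected, so every separable space $C(K)$ is isomorphic to $C(L)$ for some totally disconnected compact space $L$. Whether separability can be dropped here remained open for decades (see \cite[Sec.~2]{AKa10}).

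Koszmider \cite{Kos04} showed that it cannot, by constructing an indecomposable space $C(K)$; see \cite{Ple04,Glo23} for developments of this method. A second method is due to Avil\'es and Koszmider \cite{AKo13}. They found a continuous image $K$ of a Radon--Nikod\'ym compact space which is not Radon--Nikod\'ym, and deduced that $C(K)$ is not isomorphic to $C(L)$ even for an \emph{almost} totally disconnected $L$. The examples of \cite{Kos04,AKo13} have the density $\mathfrak c$ of the continuum. Under additional set-theoretic hypotheses, both methods have been made to give density $\aleph_1<\mathfrak c$: the first by Fajardo \cite{Faj09}, using forcing, and the second by Mart\'inez-Celis and Morawski \cite{MCM25}, using a parametrised diamond principle.

These results leave the question of whether Milutin's theorem can consistently be extended to density $\aleph_1$. Neither method can decide it. Indeed, under Martin's axiom and $\aleph_1<\mathfrak c$, every compact space $K$ of weight $\aleph_1$ contains a non-trivial convergent sequence, so that $C(K)$ is decomposable; and if such a $K$ is a continuous image of a Radon--Nikod\'ym compact space, then it is itself Radon--Nikod\'ym \cite{Avi05}. To our knowledge the question was open, and no counterexample of density less than $\mathfrak c$ was known under Martin's axiom. In this paper we answer it in the negative. We exhibit, in ZFC, one-dimensional Radon--Nikod\'ym compact spaces $K_p$ $(1<p<\infty)$ of weight $\aleph_1$ such that no $C(K_p)$ is isomorphic to $C(L)$ with $L$ almost totally disconnected (Theorem~\ref{t:main}). The weight and the dimension are both the least possible.

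For the proof we attach to each compact space $K$ a number $\sz(K)\in[1,\infty]$, its \emph{Szlenk exponent}. It records how fast $K$ can be fragmented by a lower semicontinuous metric, when all such metrics are allowed to compete. We establish three facts:
\begin{enumerate}[(i)]
  \item $\sz(K)$ depends only on the isomorphism type of $C(K)$;
  \item $\sz(L)\in\{1,\infty\}$ whenever $L$ is almost totally disconnected;
  \item $\sz(K_p)=p$.
\end{enumerate}
The same facts apply to a classical convex example, the dual ball of the Johnson--Lindenstrauss space \cite{JL74} (Theorem~\ref{t:convex}).

The passage from metrics to Banach spaces in (i) follows an idea of Abbadini and Hofmann \cite{AH26}. They show that the dual of the category of compact Hausdorff spaces with a lower semicontinuous separated metric is a variety. Their key step is that, by an extension theorem of Matou\v{s}kov\'a \cite{Mat00}, each such space is determined by its non-expansive continuous maps into bounded intervals. We use these maps as test functions for measures. This carries an arbitrary lower semicontinuous metric from $K$ to the dual ball of $C(K)$, where isomorphisms act. For the bounded symmetric metrics that we need, the existence of enough such maps goes back to \cite[Thm.~2.1]{JNR90}.

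Several other ingredients have precedents. The Szlenk index classifies the spaces $C(K)$ with $K$ countable \cite{Sam83}. Compact spaces which a lower semicontinuous metric fragments in finitely many steps at each scale were studied by Raja \cite{Raj12}, and the potentials used below imitate weak* uniformly Kadec--Klee norms with a modulus of power type (see \cite{Raj10}). Proposition~\ref{p:measures} is a quantitative relative of Namioka's theorem that spaces of measures inherit the Radon--Nikod\'ym property \cite{Nam87}; see also \cite{LPR17} for Szlenk indices of convex hulls. Fact (ii) adapts arguments of Reznichenko and Arvanitakis \cite{Arv02}. In (iii) we apply the triangle inequality along a subdivided arc, a device taken from \cite{AKo13}. There it rules out all fragmenting metrics, which requires guessing them in advance. Here it only has to rule out a \emph{rate} of fragmentation, and for this the pigeonhole principle is enough.

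\section{Preliminaries}
\label{sec:preliminaries}

Compact spaces are nonempty and Hausdorff, and Banach spaces are real. For a compact space $K$, we write $M_1(K)$ for the closed unit ball of $C(K)^*$ and $P(K)\subseteq M_1(K)$ for the set of Radon probability measures, both with the weak* topology. For infinite $K$, the density of $C(K)$ equals the weight of $K$. Pseudometrics are symmetric, and a \emph{metric} is a pseudometric which vanishes only on the diagonal.

\begin{definition}[Metric compact Hausdorff space]
  A \emph{metric compact Hausdorff space} $(K,d)$ is a compact space $K$ with a bounded metric $d$ which is lower semicontinuous on $K\times K$. We write $W(K,d)$ for the set of continuous maps $f\colon K\to[-1,1]$ which are \emph{non-expansive}, that is, satisfy $|f(x)-f(y)|\leq d(x,y)$ for all $x,y\in K$.
\end{definition}

These are the bounded, symmetric and separated spaces among those considered in \cite{AH26}. Topological terms always refer to the compact topology, which may be strictly coarser than the topology induced by $d$.

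\begin{example}
  \label{e:sup}
  For a nonempty bounded set $W\subseteq C(K)$, the formula
  \[
    d_W(x,y)\coloneqq\sup_{f\in W}|f(x)-f(y)|
  \]
  defines a bounded lower semicontinuous pseudometric on $K$. It is a metric if $W$ separates points. In particular, a uniformly bounded compact subset of a product $\R^\Gamma$ is a metric compact Hausdorff space for $d_\infty(x,y)\coloneqq\sup_{\gamma\in\Gamma}|x_\gamma-y_\gamma|$.
\end{example}

\begin{theorem}[Extension theorem]
  \label{t:tietze}
  Let $(K,d)$ be a metric compact Hausdorff space, let $F\subseteq K$ be closed and let $a\leq b$ be real numbers. Then any non-expansive continuous map from $F$ to $[a,b]$ is the restriction of a non-expansive continuous map from $K$ to $[a,b]$.
\end{theorem}

\begin{proof}
  See \cite[Thm.~2.4]{Mat00} and \cite[Cor.~3.4]{AH26}. In \cite{AH26} the interval carries the distance $\max\{v-u,0\}$; as $d$ is symmetric, this gives the same non-expansive maps as the usual distance.
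\end{proof}

\begin{corollary}
  \label{c:dense}
  Let $(K,d)$ be a metric compact Hausdorff space. The linear span of $W(K,d)$ is dense in $C(K)$. Consequently, every $f\in C(K)$ is uniformly continuous with respect to $d$.
\end{corollary}

\begin{proof}
  The span of $W(K,d)$ is the set of continuous $d$-Lipschitz functions, which is a unital subalgebra of $C(K)$. For $x\neq y$, Theorem~\ref{t:tietze} extends the map $x\mapsto0$, $y\mapsto\min\{1,d(x,y)\}$ to a member of $W(K,d)$. Hence this subalgebra separates points, and the Stone--Weierstrass theorem applies. A uniform limit of Lipschitz functions is uniformly continuous.
\end{proof}

A metric $d$ \emph{fragments} $K$ if every nonempty closed subset of $K$ has nonempty relatively open subsets of arbitrarily small $d$-diameter. By \cite{Nam87}, $K$ is \emph{Radon--Nikod\'ym} if and only if some lower semicontinuous metric fragments it.

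\begin{definition}[\cite{Arv02}]
  A compact space is \emph{almost totally disconnected} if it is homeomorphic to a subspace of some cube $[0,1]^I$ in which every point has only countably many coordinates in $]0,1[$.
\end{definition}

This class contains the totally disconnected compact spaces and the Corson compact spaces. The next result is needed only to pass from totally disconnected spaces to almost totally disconnected ones.

\begin{theorem}
  \label{t:corson}
  Let $L\subseteq[0,1]^I$ be a continuous image of a Radon--Nikod\'ym compact space, and assume that every point of $L$ has countable support. Then, for every $\varepsilon>0$, the set $I$ is a countable union of sets $J$ such that $\{i\in J\mid x_i>\varepsilon\}$ is finite for all $x\in L$.
\end{theorem}

\begin{proof}
  By \cite{Arv02}, a Corson compact space which is a continuous image of a Radon--Nikod\'ym compact space is Eberlein. By \cite{Far87}, such decompositions of $I$ exist for every Eberlein compact subset of $[0,1]^I$ whose points have countable support.
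\end{proof}

\section{Invariance of the Szlenk exponent}
\label{sec:invariance}

We measure the speed of fragmentation by means of a bounded function which has to drop whenever a topologically small move is metrically large.

\begin{definition}[Potential, Szlenk exponent]
  \label{d:potential}
  Let $K$ be a compact space and let $1\leq p<\infty$.
  \begin{enumerate}
    \item A \emph{$p$-potential} for a bounded pseudometric $d$ on $K$ is a bounded function $\varphi\colon K\to[0,\infty[$ such that, for all $x\in K$ and $\eta>0$, there is a neighbourhood $U$ of $x$ with
    \begin{equation}
      \label{eq:potential}
      d(x,y)^p+\varphi(y)\leq\varphi(x)+\eta\qquad\text{for all }y\in U.
    \end{equation}
    \item The \emph{Szlenk exponent} $\sz(K)\in[1,\infty]$ is the infimum of all $p\geq1$ such that some bounded lower semicontinuous metric on $K$ has a $p$-potential. The infimum of the empty set is $\infty$.
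  \end{enumerate}
\end{definition}

Every potential is upper semicontinuous, and hence Borel. For a continuous metric the zero function is a $p$-potential, so metrisable compact spaces have exponent $1$.

\begin{remark}
  \label{r:szlenk}
  Let $\varphi$ be a $p$-potential for a metric $d$, let $\varepsilon>0$ and let $F\subseteq K$ be nonempty and closed. The Szlenk derivation removes from $F$ all relatively open subsets of diameter at most $\varepsilon$. If $x\in F$ is not removed, then each neighbourhood of $x$ contains some $y\in F$ with $d(x,y)>\varepsilon/2$, and \eqref{eq:potential} gives
  \[
    \varphi(x)\geq\inf_F\varphi+(\varepsilon/2)^p.
  \]
  So the derivation exhausts $K$ in at most $(2/\varepsilon)^p\sup\varphi+1$ steps, which explains the name. In particular $d$ fragments $K$, and every compact space of finite exponent is Radon--Nikod\'ym.
\end{remark}

\begin{lemma}
  \label{l:permanence}
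  Let $d$ be a bounded pseudometric on a compact space $K$, with a $p$-potential $\varphi$.
  \begin{enumerate}
    \item\label{i:sub} The restriction of $d$ to a closed subspace has a $p$-potential.
    \item\label{i:dom} If $q\geq1$, $c>0$ and $\rho$ is a pseudometric on $K$ with $\rho^q\leq c\,d^p$, then $c\varphi$ is a $q$-potential for $\rho$. In particular, $d$ has a $q$-potential for every $q\geq p$.
    \item\label{i:prod} If a bounded pseudometric $d'$ on a compact space $K'$ has a $p$-potential $\varphi'$, then the pseudometric $d(x,y)+d'(x',y')$ on $K\times K'$ has a $p$-potential.
    \item\label{i:image} If $\pi\colon K\to K'$ is a continuous surjection onto a compact space and $d'$ is a pseudometric on $K'$ with $d'(\pi(x),\pi(y))\leq d(x,y)$ for all $x,y\in K$, then $d'$ has a $p$-potential.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Items \eqref{i:sub} and \eqref{i:dom} are immediate. In \eqref{i:prod}, the function $2^{p-1}(\varphi(x)+\varphi'(x'))$ is a $p$-potential, because $(a+b)^p\leq2^{p-1}(a^p+b^p)$ for $a,b\geq0$.

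  \eqref{i:image}. Put $\psi(z)\coloneqq\sup\{\varphi(x)\mid\pi(x)=z\}$, and fix $z\in K'$ and $\eta>0$. For each $x\in\pi^{-1}(z)$, choose an open neighbourhood $U_x$ as in \eqref{eq:potential}. The set
  \[
    V\coloneqq K'\setminus\pi\Bigl[K\setminus\bigcup_{x\in\pi^{-1}(z)}U_x\Bigr]
  \]
  is an open neighbourhood of $z$. If $z'\in V$ and $\pi(y)=z'$, then $y\in U_x$ for some $x\in\pi^{-1}(z)$, and so
  \[
    d'(z,z')^p+\varphi(y)\leq d(x,y)^p+\varphi(y)\leq\psi(z)+\eta.
  \]
  The supremum over all such $y$ gives $d'(z,z')^p+\psi(z')\leq\psi(z)+\eta$.
\end{proof}

By \eqref{i:sub}, the exponent of a closed subspace of $K$ is at most $\sz(K)$. We now lift metrics and their potentials to measures, with no loss in the exponent. For a metric compact Hausdorff space $(K,d)$ and $\mu,\nu\in M_1(K)$, put
\[
  \hat d(\mu,\nu)\coloneqq\sup_{f\in W(K,d)}|\mu(f)-\nu(f)|.
\]

\begin{proposition}
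  \label{p:measures}
  If $(K,d)$ is a metric compact Hausdorff space, then so is $(M_1(K),\hat d)$. If $d$ has a $p$-potential, then so does $\hat d$.
\end{proposition}

\begin{proof}
  By Example~\ref{e:sup}, $\hat d$ is a lower semicontinuous pseudometric, and $\hat d(\mu,\nu)\leq\|\mu-\nu\|\leq2$. It is a metric by Corollary~\ref{c:dense}.

  The continuous map
  \[
    P(K)\times P(K)\times[0,1]\longrightarrow M_1(K),\qquad(\mu,\nu,t)\longmapsto t\mu-(1-t)\nu
  \]
  is surjective, and it is non-expansive when its domain carries the metric $\hat d(\mu,\mu')+\hat d(\nu,\nu')+2|t-t'|$. By Lemma~\ref{l:permanence}, it therefore suffices to find a $p$-potential for $\hat d$ on $P(K)$. Let $\varphi\colon K\to[0,C]$ be a $p$-potential for $d$. We show that $\Phi(\mu)\coloneqq\int\varphi\,d\mu$ is as required.

  Fix $\mu\in P(K)$ and $0<\eta<1$. We first find points $x_1,\dots,x_m\in K$, pairwise disjoint open sets $V_1,\dots,V_m$ and compact sets $Q_j\subseteq V_j$ such that
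  \begin{enumerate}[(a)]
    \item $\sum_j\mu(Q_j)>1-\eta$;
    \item $\varphi(x_j)\leq\varphi(y)+\eta$ for all $y\in Q_j$;
    \item $d(x_j,y)^p+\varphi(y)\leq\varphi(x_j)+\eta$ for all $y\in V_j$.
  \end{enumerate}
  For each $x\in K$, choose an open neighbourhood $U_x$ as in \eqref{eq:potential}. Finitely many Borel sets $\{k\eta\leq\varphi<(k+1)\eta\}$ partition $K$. By inner regularity they contain compact sets $C_k$ of total measure greater than $1-\eta$. Cover each $C_k$ by finitely many sets $U_x$ with $x\in C_k$, and partition $C_k$ into finitely many Borel pieces, each contained in one of these sets. Shrink the pieces to compact sets $Q_1,\dots,Q_m$ which still satisfy (a), and let $x_j$ be the point with $Q_j\subseteq U_{x_j}$ given by the cover. Then (b) holds, since $x_j$ and $Q_j$ lie in the same $C_k$. By normality there are pairwise disjoint open sets $V_j$ with $Q_j\subseteq V_j\subseteq U_{x_j}$, and they satisfy (c).

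  Since the maps $\nu\mapsto\nu(V_j)$ are lower semicontinuous,
  \[
    N\coloneqq\{\nu\in P(K)\mid\nu(V_j)>\mu(Q_j)-\eta/m\text{ for }j=1,\dots,m\}
  \]
  is an open neighbourhood of $\mu$. Put $R\coloneqq K\setminus\bigcup_jV_j$ and let $\nu\in N$. The numbers $\nu(V_j)-\mu(Q_j)$ exceed $-\eta/m$, and their sum is less than $\eta$ by (a). Hence
  \begin{equation}
    \label{eq:masses}
    \sum_j|\nu(V_j)-\mu(Q_j)|\leq3\eta
    \qquad\text{and}\qquad
    \nu(R)\leq2\eta.
  \end{equation}
  The functions $d(x_j,-)$ are lower semicontinuous, so we may define
  \[
    I(\nu)\coloneqq\sum_j\int_{V_j}d(x_j,y)^p\,d\nu(y).
  \]
  Using (c), then \eqref{eq:masses}, and then (b), we obtain
  \begin{equation}
    \label{eq:energy}
    \begin{aligned}
      I(\nu)+\Phi(\nu)
      &\leq\sum_j\nu(V_j)\varphi(x_j)+\eta+C\nu(R)\\
      &\leq\sum_j\mu(Q_j)\varphi(x_j)+(5C+1)\eta
      \leq\Phi(\mu)+\theta,
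    \end{aligned}
  \end{equation}
  where $\theta\coloneqq(5C+2)\eta$. For $\nu=\mu$ this says that $I(\mu)\leq\theta$.

  Let $\lambda\coloneqq\sum_j\mu(Q_j)\delta_{x_j}$. For $f\in W(K,d)$ and $\nu\in N$, H\"older's inequality and \eqref{eq:masses} give
  \[
    |\nu(f)-\lambda(f)|
    \leq\sum_j\int_{V_j}d(x_j,y)\,d\nu(y)+\nu(R)+\sum_j|\nu(V_j)-\mu(Q_j)|
    \leq I(\nu)^{1/p}+5\eta.
  \]
  Applying this to both $\nu$ and $\mu$, we get $\hat d(\mu,\nu)\leq I(\nu)^{1/p}+\theta^{1/p}+10\eta$. Now $\hat d\leq2$, and $t\mapsto t^p$ is increasing with Lipschitz constant $p2^{p-1}$ on $[0,2]$. Together with \eqref{eq:energy}, this yields
  \[
    \hat d(\mu,\nu)^p+\Phi(\nu)\leq\Phi(\mu)+\theta+p2^{p-1}\bigl(\theta^{1/p}+10\eta\bigr)
    \qquad\text{for all }\nu\in N.
  \]
  The error term tends to $0$ with $\eta$, so $\Phi$ is a $p$-potential.
\end{proof}

\begin{theorem}[The exponent is an isomorphic invariant]
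  \label{t:invariance}
  Let $K$ and $L$ be compact spaces. If there is a bounded linear operator $C(K)\to C(L)$ with dense range, then $\sz(L)\leq\sz(K)$. In particular, $\sz(K)=\sz(L)$ whenever $C(K)$ and $C(L)$ are isomorphic.
\end{theorem}

\begin{proof}
  Let $T$ be such an operator; we may assume that $\|T\|\leq1$. The map $y\mapsto T^*\delta_y$ from $L$ to $M_1(K)$ is continuous, and it is injective because the range of $T$ is dense. So $L$ is homeomorphic to a closed subspace of $M_1(K)$, and Proposition~\ref{p:measures} gives $\sz(L)\leq\sz(M_1(K))\leq\sz(K)$.
\end{proof}

\section{About the values of the exponent}
\label{sec:values}

We show first that a totally disconnected space cannot have an exponent strictly between $1$ and $\infty$, and then that every such value is taken by a space of weight $\aleph_1$.

\begin{proposition}
  \label{p:disconnected}
  If $L$ is totally disconnected, or just almost totally disconnected, then $\sz(L)\in\{1,\infty\}$.
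\end{proposition}

\begin{proof}
  Assume that a bounded lower semicontinuous metric $d$ on $L$ has a $p$-potential $\varphi$. It is enough to find lower semicontinuous pseudometrics $\rho_k\leq1$ $(k\in\N)$ which together separate points and have $1$-potentials $\varphi_k$. Indeed, put $w_k\coloneqq2^{-k}/(1+\sup\varphi_k)$. The series $\sum_kw_k\rho_k$ and $\sum_kw_k\varphi_k$ converge uniformly, so the first is a bounded lower semicontinuous metric and the second is a $1$-potential for it.

  Suppose that $L$ is totally disconnected. For $n\geq1$, let $W_n$ be the set of continuous functions $f\colon L\to\{0,1\}$ such that $d(x,y)<1/n$ implies $f(x)=f(y)$. By Corollary~\ref{c:dense}, every continuous function $L\to\{0,1\}$ lies in some $W_n$. Hence the pseudometrics $d_{W_n}$ of Example~\ref{e:sup} separate points. If $d_{W_n}(x,y)\neq0$, then $d(x,y)\geq1/n$; thus $d_{W_n}\leq n^pd^p$. By Lemma~\ref{l:permanence}\eqref{i:dom}, $n^p\varphi$ is a $1$-potential for $d_{W_n}$.

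  In the general case, let $L\subseteq[0,1]^I$ be such that every point has only countably many coordinates in $]0,1[$. Fix rationals $0<a<b<1$, and put
  \[
    \varepsilon\coloneqq\tfrac12\min\{a,1-b\}
    \qquad\text{and}\qquad
    \psi(t)\coloneqq\min\{b,\max\{a,t\}\}.
  \]
  By Remark~\ref{r:szlenk}, $L$ is Radon--Nikod\'ym. Apply Theorem~\ref{t:corson} to the image of $L$ under $x\mapsto(\min\{x_i,1-x_i\})_{i\in I}$, and Corollary~\ref{c:dense} to each coordinate function of $L$. This writes $I$ as a countable union of nonempty sets $J$ with the following two properties:
  \begin{enumerate}[(a)]
    \item for each $x\in L$, the set $F_x\coloneqq\{i\in J\mid\varepsilon<x_i<1-\varepsilon\}$ is finite;
    \item there is $n\geq1$ such that $d(x,y)<1/n$ implies $|x_i-y_i|<\varepsilon$ for all $i\in J$.
  \end{enumerate}
  For such a $J$, let $\rho(x,y)\coloneqq\sup_{i\in J}|\psi(x_i)-\psi(y_i)|$. If $d(x,y)<1/n$ and $i\in J\setminus F_x$, then $x_i$ and $y_i$ are both at most $a$ or both at least $b$, so $\psi(x_i)=\psi(y_i)$. Hence, for all $x,y\in L$,
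  \[
    \rho(x,y)\leq n^pd(x,y)^p+\sum_{i\in F_x}|x_i-y_i|.
  \]
  The last sum tends to $0$ as $y\to x$, so $n^p\varphi$ is a $1$-potential for $\rho$. As $a$, $b$ and $J$ vary, we obtain countably many lower semicontinuous pseudometrics, and they separate points.
\end{proof}

From now on, fix $1<p<\infty$ and an uncountable \emph{almost disjoint family} $\A$, that is, a family of infinite subsets of $\N$ any two of which have finite intersection. Such families of cardinality $\aleph_1$ exist in ZFC. Let $\Gamma$ be the disjoint union of $\N$ and $\A$. We work in $\R^\Gamma$ with the product topology, and write $\one_G$ for the characteristic function of $G\subseteq\Gamma$. For $A\in\A$ and $n\in\N$, put
\[
  e_A\coloneqq\one_{\{A\}}
  \qquad\text{and}\qquad
  u_n\coloneqq\one_{\{n\}\cup\{A\in\A\,\mid\,n\in A\}}.
\]
We shall use the sets
\begin{align*}
  S&\coloneqq\{0\}\cup\{e_A\mid A\in\A\}\cup\{u_n\mid n\in\N\},\\
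  B_p&\coloneqq\Bigl\{y\in\R^\Gamma\Bigm|y_n=0\text{ for all }n\in\N,\ \sum_{A\in\A}|y_A|^p\leq1\Bigr\}.
\end{align*}
Both are compact. For $S$, note that a non-principal ultrafilter on $\N$ contains at most one member of $\A$, so that the limit of $(u_n)$ along it is $0$ or some $e_A$.

\begin{definition}[The space $K_p$]
  Let $Y\coloneqq\{ts\mid t\in[0,1],\ s\in S\}$ and, for each integer $m\geq1$, let
  \[
    Z_m\coloneqq\Bigl\{\frac jm\,s+\frac1m\,\one_G\Bigm|j\in\{0,\dots,m-1\},\ s\in S,\ G\subseteq\A,\ |G|\leq m^p\Bigr\}.
  \]
  We put $K_p\coloneqq Y\cup\bigcup_{m\geq1}Z_m$.
\end{definition}

\begin{lemma}
  \label{l:topology}
  The space $K_p$ is compact, has weight $|\A|$ and has covering dimension $1$.
\end{lemma}

\begin{proof}
  The sets $Y$ and $Z_m$ are compact, and each point of $Z_m$ is within $d_\infty$-distance $1/m$ of a point of $Y$. A net in $K_p$ either has a subnet in $Y\cup Z_1\cup\dots\cup Z_m$ for some $m$, or has $d_\infty$-distance to $Y$ tending to $0$. In both cases it has a cluster point in $K_p$, so $K_p$ is compact. Its weight is at most $|\Gamma|=|\A|$, and at least $|\A|$ because $\{e_A\mid A\in\A\}$ is a discrete subspace.

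  The sets $\{x\in K_p\mid a_\gamma<x_\gamma<b_\gamma\text{ for all }\gamma\in F\}$, with $F\subseteq\Gamma$ finite and all $a_\gamma,b_\gamma$ irrational, form a base. A boundary point of such a set has a coordinate equal to one of the numbers $a_\gamma,b_\gamma$. The points of $Z_m$ have rational coordinates, so the boundary point is of the form $ts$, where $s\in S$ and $t$ is one of these numbers. The boundary is therefore contained in $E^\Gamma$ for a finite set $E\subseteq\R$, and is zero-dimensional or empty. Thus $\operatorname{ind}K_p\leq1$, and $\dim\leq\operatorname{ind}$ for compact spaces \cite[Ch.~7]{Eng89}. Finally, $K_p$ contains an arc.
\end{proof}

\begin{lemma}
  \label{l:upper}
  The metric $d_\infty$ has a $1$-potential on $S$, and a $p$-potential on each of $B_p$ and $K_p$.
\end{lemma}

\begin{proof}
  On $S$, put $\varphi(u_n)\coloneqq0$, $\varphi(e_A)\coloneqq1$ and $\varphi(0)\coloneqq2$. The points $u_n$ are isolated, and $\{s\in S\mid s_A=1\}$ is a neighbourhood of $e_A$ all of whose other points are of the form $u_n$. Since $d_\infty\leq1$ on $S$, the function $\varphi$ is a $1$-potential.

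  On $B_p$, put $\varphi(y)\coloneqq1-\sum_A|y_A|^p$. Given $y\in B_p$ and $0<\delta\leq1$, choose a finite set $F\subseteq\A$ with $\sum_{A\notin F}|y_A|^p<\delta^p$. Let $U$ be the neighbourhood of $y$ consisting of those $z\in B_p$ for which
  \[
    |z_A-y_A|<\delta\quad(A\in F)
    \qquad\text{and}\qquad
    \sum_{A\in F}|z_A|^p>\sum_{A\in F}|y_A|^p-\delta.
  \]
  For $z\in U$, let $h\coloneqq\sup_{A\notin F}|z_A|\leq1$. Then $d_\infty(y,z)\leq h+\delta$ and $\varphi(z)\leq\varphi(y)+\delta+\delta^p-h^p$, whence
  \[
    d_\infty(y,z)^p+\varphi(z)\leq\varphi(y)+(h+\delta)^p-h^p+2\delta\leq\varphi(y)+(p2^{p-1}+2)\delta.
  \]
  So $\varphi$ is a $p$-potential.

  The map $(t,s,y)\mapsto ts+y$ from $[0,1]\times S\times B_p$ to $\R^\Gamma$ is continuous, and non-expansive from the sum metric to $d_\infty$. Its image contains $K_p$, because $\frac1m\one_G\in B_p$ when $|G|\leq m^p$. Lemma~\ref{l:permanence} now gives a $p$-potential on $K_p$.
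\end{proof}

The ball $B_p$ on its own has exponent $1$, by Proposition~\ref{p:disconnected}: a suitable metric can almost ignore coordinates close to $0$. In $K_p$, small jumps occur at every height $j/m$, and no metric can ignore all of these heights at once.

\begin{proposition}
  \label{p:lower}
  We have $\sz(K_p)=p$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{l:upper}, $\sz(K_p)\leq p$. Conversely, let $d$ be a bounded lower semicontinuous metric on $K_p$ with a $q$-potential $\varphi\colon K_p\to[0,C]$. We show that $q\geq p$. Since $d(0,e_A)>0$ for all $A\in\A$, there is $c>0$ such that
  \[
    \A_1\coloneqq\{A\in\A\mid d(0,e_A)>c\}
  \]
  is uncountable.

  Fix $m\geq1$, and let $A\in\A_1$. By the triangle inequality there is $j_A\in\{0,\dots,m-1\}$ with
  \[
    d\Bigl(\frac{j_A}m\,e_A,\frac{j_A+1}m\,e_A\Bigr)>\frac cm.
  \]
  By lower semicontinuity there is a finite set $F_A\subseteq\Gamma$, with $A\in F_A$, such that for all $x,x'\in K_p$
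  \begin{equation}
    \label{eq:window}
    x=\frac{j_A}m\,e_A\ \text{ and }\ x'=\frac{j_A+1}m\,e_A\ \text{ on }F_A
    \quad\Longrightarrow\quad
    d(x,x')>\frac cm.
  \end{equation}
  As $\A$ is almost disjoint, we can choose $n_A\in A$ which lies neither in $F_A\cap\N$ nor in any member of $F_A\cap\A$ other than $A$. Then $u_{n_A}=e_A$ on $F_A$.

  There are only countably many possible pairs $(j_A,n_A)$, so this pair takes a constant value $(j,n)$ on some infinite set $\A_2\subseteq\A_1$. Every member of $\A_2$ contains $n$. By the choice of $n_A$, it follows that
  \begin{equation}
    \label{eq:free}
    F_A\cap\A_2=\{A\}\qquad\text{for all }A\in\A_2.
  \end{equation}

  Let $k\coloneqq\lfloor m^p\rfloor$ and, for $G\subseteq\A_2$ with $|G|\leq k$, put
  \[
    x_G\coloneqq\frac jm\,u_n+\frac1m\,\one_G\in Z_m.
  \]
  Suppose that $|G|<k$ and $A\in\A_2\setminus G$. By \eqref{eq:free}, $\one_G$ vanishes on $F_A$. So, on $F_A$, we have $x_G=\frac jme_A$ and $x_{G\cup\{A\}}=\frac{j+1}me_A$, and \eqref{eq:window} gives
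  \[
    d(x_G,x_{G\cup\{A\}})>\frac cm.
  \]
  On the other hand, each neighbourhood of $x_G$ contains $x_{G\cup\{A\}}$ for all but finitely many $A\in\A_2$. By \eqref{eq:potential}, with $\eta=\frac12(c/m)^q$, there is therefore $A\in\A_2\setminus G$ with
  \[
    \varphi(x_{G\cup\{A\}})\leq\varphi(x_G)-\frac12\Bigl(\frac cm\Bigr)^q.
  \]
  Starting from $G=\varnothing$ and repeating this step $k$ times, we find that
  \[
    \frac12\lfloor m^p\rfloor\Bigl(\frac cm\Bigr)^q\leq C.
  \]
  The constants $c$ and $C$ do not depend on $m$. Letting $m\to\infty$, we conclude that $q\geq p$.
\end{proof}

\begin{theorem}
  \label{t:main}
  Let $|\A|=\aleph_1$ and $1<p<\infty$. Then $K_p$ is a one-dimensional Radon--Nikod\'ym compact space of weight $\aleph_1$, and $C(K_p)$ is not isomorphic to $C(L)$ for any totally disconnected, or almost totally disconnected, compact space $L$. Moreover, the spaces $C(K_p)$ for different values of $p$ are pairwise non-isomorphic.
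\end{theorem}

\begin{proof}
  The topological assertions follow from Lemma~\ref{l:topology}, Lemma~\ref{l:upper} and Remark~\ref{r:szlenk}. If $C(L)$ is isomorphic to $C(K_p)$, then $\sz(L)=p$ by Theorem~\ref{t:invariance} and Proposition~\ref{p:lower}. By Proposition~\ref{p:disconnected}, $L$ is not almost totally disconnected; and $L\neq K_q$ for $q\neq p$, since $\sz(K_q)=q$.
\end{proof}

\begin{corollary}
  \label{c:cardinals}
  Let $\kappa$ be an infinite cardinal. Every space $C(K)$ of density $\kappa$ is isomorphic to $C(L)$ for some totally disconnected compact space $L$ if and only if $\kappa=\aleph_0$. For $\kappa=\aleph_1$, there is a counterexample in which $K$ is separable and one-dimensional.
\end{corollary}

\begin{proof}
  The case $\kappa=\aleph_0$ follows from Milutin's theorem. For the rest, take $|\A|=\aleph_1$. We claim that $\sz(K)=p$ whenever $K$ is a compact space which contains $K_p$ and in which every point outside $K_p$ is isolated. We have $\sz(K)\geq p$, as $K_p$ is a closed subspace. Let $\varphi$ be a $p$-potential for $d_\infty$ on $K_p$, and note that $d_\infty\leq1$ there. Extend $d_\infty$ to a metric $d$ on $K$ by giving distance $1$ to all remaining pairs of distinct points. For $0\leq r<1$, the set $\{d\leq r\}$ is the union of the diagonal and a closed subset of $K_p\times K_p$, so $d$ is lower semicontinuous. The function equal to $\varphi+1$ on $K_p$ and to $0$ elsewhere is a $p$-potential for $d$. This proves the claim. By Theorem~\ref{t:invariance} and Proposition~\ref{p:disconnected}, every such $K$ is a counterexample.

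  For uncountable $\kappa$, we get a space of weight $\kappa$ by taking the one-point compactification of a discrete set of size $\kappa$ and identifying its point at infinity with a point of $K_p$. For the last assertion, recall that by Parovi\v{c}enko's theorem \cite{Par63} every compact space of weight at most $\aleph_1$ is the remainder of a compactification of $\N$. A compactification of $\N$ with remainder $K_p$ is separable and has weight $\aleph_1$. It has dimension $1$ by the countable sum theorem \cite[Ch.~7]{Eng89}.
\end{proof}

\section{The convex case}
\label{sec:convex}

The spaces $K_p$ sit inside the dual balls of well-known Banach spaces. Let $p'$ be the conjugate exponent of $p$. For $n\in\N$ and $A\in\A$, let $v_n$ and $v_A$ be the characteristic functions of $\{n\}$ and $A$, regarded as elements of $\ell_\infty$. These vectors are linearly independent. The \emph{Johnson--Lindenstrauss space} $JL_{p'}(\A)$ is the completion of their linear span under the norm
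\[
  \Bigl\|\sum_{\gamma\in\Gamma}a_\gamma v_\gamma\Bigr\|
  \coloneqq\max\biggl\{\Bigl\|\sum_{\gamma\in\Gamma}a_\gamma v_\gamma\Bigr\|_\infty,\ \Bigl(\sum_{A\in\A}|a_A|^{p'}\Bigr)^{1/p'}\biggr\}.
\]
The original example of \cite{JL74} has $p=2$ and $|\A|=\mathfrak c$.

\begin{theorem}
  \label{t:convex}
  Let $\A$ be an uncountable almost disjoint family, let $1<p<\infty$, and let $D$ be the dual unit ball of $JL_{p'}(\A)$ with the weak* topology. Then $D$ has weight $|\A|$ and $\sz(D)=p$. Consequently, $C(D)$ is not isomorphic to $C(L)$ for any almost totally disconnected compact space $L$.
\end{theorem}

\begin{proof}
  The map $x^*\mapsto(x^*(v_\gamma))_{\gamma\in\Gamma}$ identifies $D$ with a compact convex subset of $\R^\Gamma$. Under this identification, evaluation at $n\in\N$ becomes $u_n$, and $y\in B_p$ is the functional $\sum_\gamma a_\gamma v_\gamma\mapsto\sum_Aa_Ay_A$. So the norm is the supremum of the functionals in $\{\pm u_n\mid n\in\N\}\cup B_p$. Since $0$ and the points $e_A$ lie in $B_p$, the bipolar theorem shows that $D$ is the closed convex hull of $S\cup(-S)\cup B_p$. In particular $\frac12K_p\subseteq D$. Hence $D$ has weight $|\A|$, and $\sz(D)\geq p$ by Proposition~\ref{p:lower}.

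  Let $H\subseteq\R^\Gamma$ be the image of $M_1(S)$ under the continuous map $\mu\mapsto(\int s_\gamma\,d\mu(s))_{\gamma\in\Gamma}$. The coordinate functions belong to $W(S,d_\infty)$, so this map is non-expansive from $\hat d_\infty$ to $d_\infty$. By Lemma~\ref{l:upper}, Proposition~\ref{p:measures} and Lemma~\ref{l:permanence}, the metric $d_\infty$ has a $p$-potential on $H$, and hence on $H+B_p$. The latter set is compact and convex and contains $S\cup(-S)\cup B_p$, so it contains $D$. Therefore $\sz(D)\leq p$. The last assertion follows from Theorem~\ref{t:invariance} and Proposition~\ref{p:disconnected}.
\end{proof}

\begin{remark}
  Weakly compact subsets of Banach spaces are Corson compact, so their exponent is $1$ or $\infty$ by Proposition~\ref{p:disconnected}. Our argument therefore does not decide the corresponding problem for the unit ball of a non-separable Hilbert space, which is posed in \cite[Sec.~2]{AKa10}.
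\end{remark}

\end{document}
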